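\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lens}{S^1\times S^2}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invariance of $HC_0$ in $\Lens$]{A Short Proof of the Invariance of $HC_0$ for Knots in $\Lens$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui and Wang attached an algebra $HC_0$ to an annular braid and proved that it is an invariant of the framed braid closure in $\Lens$. We give a short proof of their theorem. After factoring each generator as a row, a power of one loop, and a column, we obtain a finite presentation in which conjugation is a change of generators and each stabilization eliminates one row and one column. The same presentation identifies $HC_0$ with the framed cord algebra.
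\end{abstract}

\maketitle

\section{Introduction}

A knot invariant defined from a braid is usually easy to compute, and the price is a proof that it survives the Markov moves. For the knot group this price is small, since the moves become Tietze transformations of Artin's presentation. For Ng's combinatorial knot contact homology \cite{NgI,NgF} the original verification is much longer, even in degree zero.

In \cite{CW}, Cui and Wang extended the degree zero theory to knots in $\Lens$. Their algebra $HC_0$ has infinitely many generators $a_{ij}^x$, and its relations are the entries of four infinite matrices. Their main theorem is its invariance under the three Markov moves of Lin \cite{Lin}. The proof develops skein models on punctured disks, a concatenation operation, and product, inversion and factorization formulas for the matrices. It then treats the second move by cases, and reduces the third to the second by a reflection of the annulus.

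We show that Tietze transformations suffice here too. Write $a_{ij}^x=u_ie^xv_j$. For a braid $\beta$ on $n$ strands, the four matrices then amount to the $2n+1$ relations
\[
\beta(v_i)=c_iv_i,\qquad \beta(u_i)=c_i^{-1}u_i,\qquad w_0(\beta)=1,
\]
where the $c_i$ are scalars and the word $w_0(\beta)$ is the longitude of the surgery curve. One elimination handles the second and third moves with both signs, and none of the constructions just listed is needed.

The factorization has a history. The closest earlier work is that of Berest, Eshmatov and Yeung \cite{BEY}. For knots in $\mathbb{R}^3$ they realize Ng's algebra as an endomorphism algebra in a category with two objects, carrying a version of the braid action of Gelfand, MacPherson and Vilonen \cite{GMV}. They prove Markov invariance by extending an argument of Wada \cite{Wada}, and they describe the category in terms of the knot group. We borrow this point of view. The expression for a meridian that we use also occurs, unfactored, in \cite[\S2.2]{CW}, following \cite{NgII}, and is related to the KCH representations studied in \cite{Corn}. The invariance theorems of \cite{BEY} concern the classical braid groups, so they do not cover the annular generator, the surgery relation or the third move. What we add is the treatment of these three, and the reduction of the four matrices to the relations above. Our proofs use no result of \cite{BEY} or \cite{CW}.

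Section \ref{sec:actions} recalls the braid actions of \cite{CW} and factors them. In Section \ref{sec:invariant} we state the main theorem, derive the finite presentation, and prove the theorem. Section \ref{sec:topology}, which is not needed for that proof, recovers the identification of $HC_0$ with the framed cord algebra.

\section{Markov moves and actions of $\C_n$}\label{sec:actions}

\subsection{Annular braids and their moves}

The annular braid group $\C_n$ is the Artin group of type $B_n$, with standard generators $\alpha_0,\dots,\alpha_{n-1}$. It maps to the classical braid group on strands $0,\dots,n$ by $\alpha_0\mapsto\sigma_0^2$ and $\alpha_k\mapsto\sigma_k$ for $k\ge1$. Thus $\beta\in\C_n$ induces a permutation $i\mapsto\beta(i)$ with $\beta(0)=0$. Its closure $\hat\beta\subset\Lens$ is a knot exactly when this permutation is an $n$-cycle on $\{1,\dots,n\}$.

There are two homomorphisms $\epsilon^\pm:\C_n\to\C_{n+1}$, given by
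\[
\epsilon^-(\alpha_k)=\alpha_k\ \ (k\ge0),\qquad
\epsilon^+(\alpha_0)=\alpha_1\alpha_0\alpha_1,\qquad
\epsilon^+(\alpha_k)=\alpha_{k+1}\ \ (k\ge1).
\]
Lin's Markov moves I, II and III are conjugation, $\beta\mapsto\epsilon^-(\beta)\alpha_n^{\pm1}$, and $\beta\mapsto\epsilon^+(\beta)\alpha_1^{\pm1}$.

Let $F$ be the free group on $e=e_0,e_1,\dots,e_n$. In Artin's action, taken as a left action, $\sigma_k$ sends $e_k$ to $e_ke_{k+1}e_k^{-1}$, sends $e_{k+1}$ to $e_k$, and fixes the other generators. For $\beta\in\C_n$ and $0\le i\le n$ we can therefore write
\begin{equation}\label{eq:w}
\beta(e_i)=w_i\,e_{\beta(i)}\,w_i^{-1},\qquad w_i=w_i(\beta)\in F.
\end{equation}
A free generator commutes only with its powers, so $w_i$ is unique once we require the exponent sum of $e_{\beta(i)}$ in $w_i$ to be zero. Then
\begin{equation}\label{eq:cocycle}
w_i(\beta\gamma)=\beta\big(w_i(\gamma)\big)\,w_{\gamma(i)}(\beta),
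\end{equation}
because the right side has both defining properties. On generators,
\begin{equation}\label{eq:wgen}
w_0(\alpha_0)=ee_1e^{-1},\qquad w_1(\alpha_0)=e,\qquad w_k(\alpha_k)=e_k\ \ (k\ge1),
\end{equation}
and all other $w_i(\alpha_k)$ equal $1$.

\subsection{Actions on free algebras}

The definitions in this subsection are from \cite[\S2.2]{CW}. Let $R=\Z[\lambda^{\pm1},\mu^{\pm1},\Gamma^{\pm1}]$. For an index set $I$, take the non-commutative $R$-algebra with generators $a_{ij}^x$ ($i,j\in I$, $x\in\Z$) and relations $a_{ii}^0=(1+\mu)\Gamma$. The superscript is a label, not a power. This algebra is called $\A_n$, $\A_n^+$ or $\A_n^-$ according as $I$ is $\{1,\dots,n\}$, $\{0,\dots,n\}$ or $\{1,\dots,n+1\}$. We write $*$ for the extra index, so $*=0$ for the sign $+$ and $*=n+1$ for the sign $-$.

The actions $\Phi^\pm$ of $\C_n$ on $\A_n^\pm$ are given on generators. For $k\ge1$, let $i\mapsto\bar\imath$ be the transposition of $k$ and $k+1$. Then $\Phi^\pm_{\alpha_k}(a_{ij}^x)$ is
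\begin{equation}\label{eq:Phik}
\begin{cases}
a_{\bar\imath\bar\jmath}^x & i\ne k,\ j\ne k,\\
-a_{k+1,\bar\jmath}^x+\frac1{\Gamma\mu}a_{k+1,k}^0a_{k\bar\jmath}^x & i=k,\ j\ne k,\\
-a_{\bar\imath,k+1}^x+\frac1\Gamma a_{\bar\imath k}^xa_{k,k+1}^0 & i\ne k,\ j=k,\\
a_{k+1,k+1}^x-\frac1\Gamma a_{k+1,k}^xa_{k,k+1}^0-\frac1{\Gamma\mu}a_{k+1,k}^0a_{k,k+1}^x\\
\qquad+\frac1{\Gamma^2\mu}a_{k+1,k}^0a_{kk}^xa_{k,k+1}^0 & i=j=k,
\end{cases}
\end{equation}
and $\Phi^\pm_{\alpha_0}(a_{ij}^x)$ is
\begin{equation}\label{eq:Phi0}
\begin{cases}
a_{ij}^x & i=j\le1,\\
\frac1\mu a_{01}^{x+1} & i=0,\ j=1,\\
\mu a_{10}^{x-1} & i=1,\ j=0,\\
-a_{0j}^x+\frac1{\Gamma\mu}a_{01}^{x+1}a_{1j}^{-1} & i=0,\ j\ge2,\\
-a_{i0}^x+\frac1\Gamma a_{i1}^1a_{10}^{x-1} & i\ge2,\ j=0,\\
-\mu a_{1j}^{x-1}+\frac1\Gamma a_{11}^xa_{1j}^{-1} & i=1,\ j\ge2,\\
-\frac1\mu a_{i1}^{x+1}+\frac1{\Gamma\mu}a_{i1}^1a_{11}^x & i\ge2,\ j=1,\\
a_{ij}^x-\frac1{\Gamma\mu}a_{i1}^{x+1}a_{1j}^{-1}-\frac1\Gamma a_{i1}^1a_{1j}^{x-1}
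+\frac1{\Gamma^2\mu}a_{i1}^1a_{11}^xa_{1j}^{-1} & i,j\ge2.
\end{cases}
\end{equation}
That these formulas define actions will also follow from Proposition \ref{prop:action}.

\subsection{Factoring the actions}

For a group $G$ and a set $I$, let $T(G,I)$ be the $R$-linear category with two objects $\bullet$ and $\circ$ generated by morphisms
\[
u_i:\circ\to\bullet,\qquad g:\circ\to\circ,\qquad v_i:\bullet\to\circ\qquad(i\in I,\ g\in G),
\]
subject only to the group law of $G$. Products are compositions, so one computes as if the $u_i$ were rows, the $g$ square matrices, and the $v_i$ columns. The \emph{corner} of $T(G,I)$, or of a quotient of it, is the $R$-algebra $\operatorname{End}(\bullet)$. Our functors are $R$-linear and fix both objects, so they induce $R$-algebra maps of corners.

To \emph{cap} a morphism, multiply it on the left by some $u_ig$ if its target is $\circ$, and on the right by some $hv_j$ if its source is $\circ$. The result lies in the corner. A relation is capped by capping both sides in the same way.

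\begin{lem}\label{lem:corner}
Let $\E$ be the quotient of $T(G,I)$ by a set of relations.

1). Each morphism $\circ\to\bullet$ of $\E$ is a finite sum of terms $b\,u_ig$, and each morphism $\bullet\to\circ$ is a finite sum of terms $hv_j\,b$, with $b$ in the corner.

2). The corner of $\E$ is presented by the generators $u_igv_j$ and all caps of the given relations.
\end{lem}

\begin{proof}
The morphisms of $T(G,I)$ have as a basis the composable words with one element of $G$ at each visit to $\circ$. Cutting a word at its visits to $\bullet$ proves 1), and shows that the corner of $T(G,I)$ is free on the $u_igv_j$. The part of the ideal of relations lying in the corner is spanned by the products $xry:\bullet\to\bullet$ with $r$ a relator. By 1), these lie in the ideal generated by the caps of $r$.
\end{proof}

For the three index sets above, let $\E_n$, $\E_n^+$, $\E_n^-$ be the quotient of $T(\langle e\rangle,I)$ by the relations $u_iv_i=(1+\mu)\Gamma$. By the lemma, their corners are $\A_n$, $\A_n^+$, $\A_n^-$, with
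\[
a_{ij}^x=u_ie^xv_j.
\]
For $1\le i\le n$ only, put $e_i=\frac1\Gamma v_iu_i-1$. The relation $u_iv_i=(1+\mu)\Gamma$ gives
\begin{equation}\label{eq:eigen}
e_iv_i=\mu v_i,\qquad u_ie_i=\mu u_i,\qquad e_i^{-1}=\tfrac1{\Gamma\mu}v_iu_i-1.
\end{equation}
So each element of $F$ defines an automorphism of $\circ$, which we denote by the same symbol.

For $\beta\in\C_n$, set $\beta(n+1)=n+1$ and $w_{n+1}=1$, and define a functor from each of the three categories to itself by
\begin{equation}\label{eq:action}
\beta(e)=w_0ew_0^{-1},\qquad \beta(v_i)=w_iv_{\beta(i)},\qquad \beta(u_i)=u_{\beta(i)}w_i^{-1}\qquad(i\in I).
\end{equation}
This preserves the relations. It sends $e_i$ to $w_ie_{\beta(i)}w_i^{-1}$, so it agrees with Artin's action on elements of $F$. By \eqref{eq:cocycle}, we obtain an action of $\C_n$.

\begin{prop}\label{prop:action}
On the corner of $\E_n^\pm$, the action \eqref{eq:action} is $\Phi^\pm$.
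\end{prop}

\begin{proof}
For $k\ge1$ we have $\alpha_k(u_ie^xv_j)=U_ie^xV_j$, where $U_i=u_{\bar\imath}$ and $V_i=v_{\bar\imath}$ for $i\ne k$, and
\begin{align*}
U_k&=u_{k+1}e_k^{-1}=-u_{k+1}+\tfrac1{\Gamma\mu}a_{k+1,k}^0u_k,\\
V_k&=e_kv_{k+1}=-v_{k+1}+\tfrac1\Gamma v_ka_{k,k+1}^0.
\end{align*}
These products are the entries of \eqref{eq:Phik}. Next, $\alpha_0(e)=(ee_1)e(ee_1)^{-1}$. Hence $\alpha_0(u_ie^xv_j)=U_ie^xV_j$, where now $U_i=\alpha_0(u_i)ee_1$ and $V_j=(ee_1)^{-1}\alpha_0(v_j)$. Explicitly, for $i,j\ge2$,
\begin{align*}
U_0&=u_0e, & U_1&=\mu u_1, & U_i&=-u_ie+\tfrac1\Gamma a_{i1}^1u_1,\\
V_0&=e^{-1}v_0, & V_1&=\tfrac1\mu v_1, & V_j&=-e^{-1}v_j+\tfrac1{\Gamma\mu}v_1a_{1j}^{-1}.
\end{align*}
These products are the entries of \eqref{eq:Phi0}.
\end{proof}

\section{The invariant $HC_0$}\label{sec:invariant}

We first recall the definition and state the theorem. The finite presentation and an example come next, and the proof of invariance comes last.

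\subsection{Definition and main theorem}

For $\beta\in\C_n$ and $1\le i,j\le n$, write
\[
\Phi^\pm_\beta(a_{i*}^x)=\sum_{k,z}(\Phi_\beta^{\pm L})_{ik}^{xz}\,a_{k*}^z,\qquad
\Phi^\pm_\beta(a_{*j}^y)=\sum_{k,z}a_{*k}^z\,(\Phi_\beta^{\pm R})_{kj}^{zy}.
\]
These are finite sums over $1\le k\le n$ and $z\in\Z$, with coefficients in $\A_n$. The coefficients are unique by freeness, and their existence is shown in the proof of Proposition \ref{prop:finite}. They form matrices $\Phi_\beta^{\pm L},\Phi_\beta^{\pm R}$ with rows and columns indexed by $\{1,\dots,n\}\times\Z$. Let $A$ be the matrix with entries $A_{ij}^{xy}=a_{ij}^{x+y}$.

\begin{definition}[{\cite[\S3.1]{CW}}]
Let $f\in\Z$ and $1\le p,q\le n$. Put $c_i=\lambda^{\delta_{ip}}\mu^{-f\delta_{iq}}$, and let $\Lambda$ be the diagonal matrix with entry $c_i$ in row $(i,x)$. The algebra $HC_0(\beta;f;p,q)$ is the quotient of $\A_n$ by the entries of the four matrices
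\[
A-\Lambda\Phi_\beta^{\pm L}A,\qquad A-A\Phi_\beta^{\pm R}\Lambda^{-1}.
\]
We abbreviate $HC_0(\beta;f;1,1)$ to $HC_0(\beta;f)$.
\end{definition}

\begin{thm}[Cui--Wang]\label{thm:main}
Let $\alpha,\beta\in\C_n$ and $f\in\Z$, and suppose that $\hat\beta$ is a knot. There are isomorphisms of $R$-algebras

1). $HC_0(\beta;f)\simeq HC_0(\alpha^{-1}\beta\alpha;f)$;

2). $HC_0(\beta;f)\simeq HC_0(\epsilon^-(\beta)\alpha_n;f-1)\simeq HC_0(\epsilon^-(\beta)\alpha_n^{-1};f+1)$;

3). $HC_0(\beta;f)\simeq HC_0(\epsilon^+(\beta)\alpha_1;f-1)\simeq HC_0(\epsilon^+(\beta)\alpha_1^{-1};f+1)$.
\end{thm}

\begin{rem}
This is Theorem 5 in the arXiv version of \cite{CW}, where part 3) is printed with $\alpha_n$ in place of $\alpha_1$. That is a misprint. The Markov move and the proof given there both use $\alpha_1$, and for $n\ge2$ the closure of $\epsilon^+(\beta)\alpha_n^{\pm1}$ is not a knot.
\end{rem}

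\subsection{A finite presentation}

For $\beta\in\C_n$ and any tuple $c=(c_1,\dots,c_n)$ of units of $R$, let $\E(\beta;c)$ be the quotient of $\E_n$ by
\begin{equation}\label{eq:finite}
\beta(v_i)=c_iv_i,\qquad\beta(u_i)=c_i^{-1}u_i\quad(1\le i\le n),\qquad w_0(\beta)=1.
\end{equation}
The first two relations give $\beta(e_i)=e_i$ for $i\ge1$, and the last gives $\beta(e)=e$. Hence
\begin{equation}\label{eq:fixed}
\beta(g)=g\quad\text{in }\E(\beta;c),\quad\text{for all }g\in F.
\end{equation}

\begin{prop}\label{prop:finite}
For $c_i=\lambda^{\delta_{ip}}\mu^{-f\delta_{iq}}$, the corner of $\E(\beta;c)$ is $HC_0(\beta;f;p,q)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:corner}, we can write $\beta(u_ie^x)w_*=\sum b_k^z\,u_ke^z$ in $\E_n$, with $b_k^z\in\A_n$. Multiply on the right by $v_*$ in $\E_n^\pm$. Since $w_*v_*=\beta(v_*)$, Proposition \ref{prop:action} gives $\Phi_\beta^\pm(a_{i*}^x)=\sum b_k^za_{k*}^z$, so $b_k^z=(\Phi_\beta^{\pm L})_{ik}^{xz}$. Multiplying by $e^yv_j$ instead, we find
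\[
(\Phi_\beta^{\pm L}A)_{ij}^{xy}=\beta(u_ie^x)\,w_*\,e^yv_j.
\]
Expanding $w_*^{-1}\beta(e^yv_j)$ and multiplying on the left by $u_*$ or $u_ie^x$ computes $A\Phi_\beta^{\pm R}$ in the same way. The relations of $HC_0$ are therefore
\begin{align}
u_ie^{x+y}v_j&=c_i\,\beta(u_ie^x)\,w_*\,e^yv_j,\tag{$L^\pm$}\\
u_ie^{x+y}v_j&=c_j^{-1}\,u_ie^x\,w_*^{-1}\,\beta(e^yv_j),\tag{$R^\pm$}
\end{align}
where $w_*=w_0$ for the sign $+$ and $w_*=1$ for the sign $-$. They hold in $\E(\beta;c)$ by \eqref{eq:finite} and \eqref{eq:fixed}.

By Lemma \ref{lem:corner}, it remains to derive the caps of \eqref{eq:finite} from them. The caps of $\beta(u_i)=c_i^{-1}u_i$ are $(L^-)$ with $x=0$, and those of $\beta(v_j)=c_jv_j$ are $(R^-)$ with $y=0$. Finally, expand $w_0e^yv_j$ as a sum of terms $e^zv_kb$ with $b\in\A_n$. Applying $(L^-)$ to each term, and then $(L^+)$, gives
\[
u_ie^x\,w_0\,e^yv_j=c_i\,\beta(u_ie^x)\,w_0\,e^yv_j=u_ie^{x+y}v_j.
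\]
These are the caps of $w_0=1$.
\end{proof}

\begin{cor}\label{cor:product}
If $\hat\beta$ is a knot, the corner of $\E(\beta;c)$ is isomorphic to $HC_0(\beta;f)$ whenever $c_1\cdots c_n=\lambda\mu^{-f}$. In particular, the choice of $p,q$ is immaterial.
\end{cor}

\begin{proof}
For units $b_i\in R$, the automorphism $v_i\mapsto b_iv_i$, $u_i\mapsto b_i^{-1}u_i$, $e\mapsto e$ of $\E_n$ fixes every element of $F$. Its effect on \eqref{eq:finite} is to replace $c_i$ by $c_ib_i/b_{\beta(i)}$. Since $\beta$ induces an $n$-cycle, every tuple of units with product $1$ has the form $(b_i/b_{\beta(i)})$.
\end{proof}

\begin{example}
Take $\beta=\alpha_0\in\C_1$ and $c=\lambda\mu^{-f}$, and drop the subscripts. By \eqref{eq:wgen}, the relations \eqref{eq:finite} are $ev=cv$, $ue=cu$ and $vu=2\Gamma$. Their caps say that $a^x=c^x(1+\mu)\Gamma$ and $a^xa^y=2\Gamma a^{x+y}$. Thus $HC_0(\alpha_0;f)\simeq R/\langle\mu^2-1\rangle$, in agreement with \cite[\S4.2]{CW}.
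\end{example}

\subsection{Proof of invariance}

By Corollary \ref{cor:product}, it is enough to compare the categories $\E(\beta;c)$ while keeping track of the product of the $c_i$.

\subsubsection{Markov move I}

Let $\gamma=\alpha^{-1}\beta\alpha$ and $\tilde c_i=c_{\alpha(i)}$. We claim that the automorphism $\alpha$ of $\E_n$ induces a functor $\E(\gamma;\tilde c)\to\E(\beta;c)$. Since $\alpha\gamma=\beta\alpha$, the relations \eqref{eq:finite} and \eqref{eq:fixed} give, in $\E(\beta;c)$,
\begin{align*}
\alpha(\gamma(v_i))&=\beta\big(w_i(\alpha)v_{\alpha(i)}\big)=\tilde c_i\,\alpha(v_i),\\
\alpha(\gamma(u_i))&=\beta\big(u_{\alpha(i)}w_i(\alpha)^{-1}\big)=\tilde c_i^{\,-1}\alpha(u_i).
\end{align*}
Together with \eqref{eq:cocycle}, they also give
\[
\alpha(w_0(\gamma))\,w_0(\alpha)=\beta(w_0(\alpha))\,w_0(\beta)=w_0(\alpha),
\]
so $\alpha(w_0(\gamma))=1$. This proves the claim. The same argument applied to $\alpha^{-1}$ gives the inverse functor. As $\prod\tilde c_i=\prod c_i$, part 1) follows.

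\subsubsection{Markov moves II and III}

We treat the two moves together. In the table below, $\alpha_k$ is the stabilizing generator, $s$ is the label of the new strand, and $i'$ is the new label of the old strand $i\in\{1,\dots,n\}$.
\[
\begin{array}{c|cccc}
\epsilon & k & s & i' & \iota(e)\\ \hline
\epsilon^- & n & n+1 & i & e\\
\epsilon^+ & 1 & 1 & i+1 & ee_1
\end{array}
\]
The last column, with $\iota(u_i)=u_{i'}$ and $\iota(v_i)=v_{i'}$, defines a functor $\iota:\E_n\to\E_{n+1}$. The permutation of $\tilde\beta=\epsilon(\beta)$ fixes $s$ and sends $i'$ to $\beta(i)'$.

\begin{lem}\label{lem:iota}
We have $\tilde\beta\iota=\iota\beta$ and $w_0(\tilde\beta)=\iota(w_0(\beta))$. Moreover, $w_s(\tilde\beta)$ equals $1$ for $\epsilon^-$ and equals $w_0(\tilde\beta)$ for $\epsilon^+$.
\end{lem}

\begin{proof}
By \eqref{eq:cocycle}, these identities pass to products and inverses, so we may take $\beta$ to be a generator. They can be read off from \eqref{eq:wgen}, except when $\tilde\beta=\epsilon^+(\alpha_0)=\alpha_1\alpha_0\alpha_1$. In that case \eqref{eq:cocycle} and \eqref{eq:wgen} give
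\begin{gather*}
w_0(\tilde\beta)=w_1(\tilde\beta)=\alpha_1(ee_1e^{-1})=(ee_1)e_2(ee_1)^{-1}=\iota(w_0(\alpha_0)),\\
w_2(\tilde\beta)=ee_1=\iota(w_1(\alpha_0)),\qquad w_i(\tilde\beta)=1\quad(i>2).
\end{gather*}
The first line shows that $\tilde\beta\iota$ and $\iota\beta$ agree on $e$, and the second that they agree on all $u_i,v_i$.
\end{proof}

Let $\tau=\alpha_k^\eta$ with $\eta=\pm1$. Put $(d_k,d_{k+1})=(\mu,1)$ if $\eta=1$ and $(d_k,d_{k+1})=(1,\mu^{-1})$ if $\eta=-1$. Put $d_i=1$ for all other $i$. With $V=v_{k+1}-v_k$ and $U=u_{k+1}-u_k$, formulas \eqref{eq:eigen} and \eqref{eq:action} give
\begin{equation}\label{eq:table}
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\eta=1} & \multicolumn{2}{c}{\eta=-1}\\
 & i=k & i=k+1 & i=k & i=k+1\\ \hline
\tau(v_i) & e_kv_{k+1} & v_k & v_{k+1} & e_{k+1}^{-1}v_k\\
\tau(v_i)-d_iv_i & e_kV & -V & V & -e_{k+1}^{-1}V\\
\tau(u_i)-d_i^{-1}u_i & Ue_k^{-1} & -U & U & -Ue_{k+1}
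\end{array}
\end{equation}
Let $N\subset\E_{n+1}$ be the ideal generated by $U$ and $V$. Modulo $N$, we have $\tau(v_i)\equiv d_iv_i$ and $\tau(u_i)\equiv d_i^{-1}u_i$ for every $i$. As $\tau(e)=e$, it follows that $\tau(g)\equiv g$ for every word $g$ in $e_0,\dots,e_{n+1}$.

Dividing by $N$ eliminates the generators $u_s,v_s$, and relabeling $i'$ as $i$ identifies $\E_{n+1}/N$ with $\E_n$. Under this identification $\iota$ becomes either the identity or the automorphism $e\mapsto ee_1$ fixing all $u_i,v_i$. So $\iota$ induces an isomorphism $\E_n\simeq\E_{n+1}/N$.

The braid $\tilde\beta\tau$ induces an $(n+1)$-cycle, so by part 1) we may replace it by its conjugate $\gamma=\tau\tilde\beta$. Given $c$ with product $\lambda\mu^{-f}$, put
\[
\tilde c_s=d_s,\qquad \tilde c_{i'}=d_{\beta(i)'}\,c_i,\qquad\text{so that}\quad\prod\tilde c_j=\lambda\mu^{-(f-\eta)}.
\]
Consider the relations of $\E(\gamma;\tilde c)$. By \eqref{eq:cocycle}, $w_0(\gamma)=\tau(w_0(\tilde\beta))$. By Lemma \ref{lem:iota}, the relation $w_0(\gamma)=1$ thus implies $\tau(w_s(\tilde\beta))=1$, and hence $\gamma(v_s)=\tau(v_s)$ and $\gamma(u_s)=\tau(u_s)$. Since $s\in\{k,k+1\}$, table \eqref{eq:table} shows that the two relations with index $s$ may be replaced by $U=0$ and $V=0$. For the remaining relations, Lemma \ref{lem:iota} gives, modulo $N$,
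\begin{align*}
\gamma(v_{i'})&=\tau\iota\beta(v_i)\equiv d_{\beta(i)'}\,\iota\beta(v_i),\\
\gamma(u_{i'})&=\tau\iota\beta(u_i)\equiv d_{\beta(i)'}^{-1}\,\iota\beta(u_i),\\
w_0(\gamma)&=\tau\iota(w_0(\beta))\equiv\iota(w_0(\beta)).
\end{align*}
Up to units, these relations are therefore the images of \eqref{eq:finite} under $\iota$. Hence $\E(\beta;c)\simeq\E(\gamma;\tilde c)$, and taking corners gives $HC_0(\beta;f)\simeq HC_0(\gamma;f-\eta)$. This proves parts 2) and 3) of Theorem \ref{thm:main}. \qed

\section{The topological interpretation}\label{sec:topology}

The presentation \eqref{eq:finite} also gives a short proof of the comparison theorem of \cite[\S5]{CW}. We use the form of the cord algebra defined from the knot group.

\begin{definition}[\cite{NgF,CW}]\label{def:cord}
Let $K$ be a framed oriented knot in an oriented $3$-manifold, with group $G$, meridian $m$ and longitude $l$. Its \emph{framed cord algebra} is the $R$-algebra with generators $[g]$, $g\in G$, and relations
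\[
[1]=(1+\mu)\Gamma,\qquad [gh]+[gmh]=\tfrac1\Gamma[g][h],\qquad [gl]=[lg]=\lambda[g].
\]
\end{definition}

Let $D$ be a round disk with topmost point $z$. Remove small open disks $D_0,\dots,D_n$, centered from left to right on the horizontal diameter, and call the result $P$. Let $q_i$ be the leftmost point of $\partial D_i$, and let $\delta_i$ be a path from $z$ to $q_i$ in the upper half of $P$. Then $\pi_1(P,z)=F$, where $e_i$ is the counterclockwise loop $\partial D_i$ based by $\delta_i$. Paths are concatenated from left to right.

A braid $\beta\in\C_n$ moves $D_1,\dots,D_n$ by translations in the annulus $D\setminus D_0$. Here $\alpha_0$ carries $D_1$ around $D_0$, and $\alpha_k$ exchanges $D_k$ with $D_{k+1}$, both counterclockwise. In a product the right factor is performed first. The resulting homeomorphism $\phi$ of $P$ induces Artin's automorphism $\beta$ of $F$. The manifold $\Lens$ is $(D\setminus D_0)\times S^1$ with two solid tori attached, whose meridians are $z\times S^1$ and $q_0\times S^1$. The centers of $D_1,\dots,D_n$ trace out $\hat\beta$, and $q_1,\dots,q_n$ trace out its parallel copy $\hat\beta'$.

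\begin{lem}\label{lem:group}
If $\hat\beta$ is a knot, its group, its meridian and the class of $\hat\beta'$ are
\begin{gather*}
G=\langle e_0,\dots,e_n\mid\beta(e_i)=e_i\ (0\le i\le n),\ w_0=1\rangle,\\
m=e_1,\qquad l'=w_1w_{\beta(1)}\cdots w_{\beta^{n-1}(1)}.
\end{gather*}
\end{lem}

\begin{proof}
Write $\phi(\delta_i)\simeq w\,\delta_{\beta(i)}$ with $w\in F$. Then $w$ satisfies \eqref{eq:w}. During the motion, the total angle that the moving path $\delta_i$ subtends at the center of its own disk is never a multiple of $\pi$, since $z$ is higher than that center and the other endpoint is level with it. So this angle stays in $(0,\pi)$, as does the one for $\delta_{\beta(i)}$. Thus $w$ has winding number zero about $D_{\beta(i)}$, and $w=w_i$.

The mapping torus of $\phi$ has group $\langle F,t\mid t^{-1}gt=\beta(g)\rangle$, where $t=z\times S^1$. If $s_i$ is the track of $q_i$, the square swept out by $\delta_i$ gives $\delta_is_i\delta_{\beta(i)}^{-1}=tw_i$. By van Kampen's theorem, attaching the two solid tori kills $t$ and $tw_0$, which gives $G$. Concatenating $s_1,s_{\beta(1)},\dots$ gives $l'$.
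\end{proof}

\begin{thm}[Cui--Wang]
If $\hat\beta$ is a knot, then $HC_0(\beta;f)$ is isomorphic to the framed cord algebra of $\hat\beta\subset\Lens$ with longitude $l=l'm^f$.
\end{thm}

\begin{proof}
Let $j=\beta^{-1}(1)$. In Corollary \ref{cor:product}, take $c_j=\lambda\mu^{-f}$ and all other $c_i=1$. By \eqref{eq:finite} and \eqref{eq:fixed}, the relations of $G$ hold in $\E(\beta;c)$. So $\E(\beta;c)$ is the quotient of $T(G,\{1,\dots,n\})$ by
\begin{gather}
u_iv_i=(1+\mu)\Gamma,\qquad v_iu_i=\Gamma(1+e_i),\label{eq:local}\\
w_iv_{\beta(i)}=c_iv_i,\qquad u_iw_i=c_iu_{\beta(i)}.\label{eq:slide}
\end{gather}
For $i=\beta^r(1)$ with $0\le r<n$, let $g_i$ be the product of the first $r$ factors of $l'$. Write $u=u_1$ and $v=v_1$. The relations \eqref{eq:slide} with $i\ne j$ say exactly that $v_i=g_i^{-1}v$ and $u_i=ug_i$ for all $i$, and we use them to eliminate all rows and columns but $u,v$. In $G$ we have $e_i=w_ie_{\beta(i)}w_i^{-1}$, hence $e_i=g_i^{-1}mg_i$, so \eqref{eq:local} reduces to its case $i=1$. The relations \eqref{eq:slide} with $i=j$ become $l'v=c_jv$ and $ul'=c_ju$. Since \eqref{eq:local} implies $mv=\mu v$ and $um=\mu u$, we conclude that $\E(\beta;c)$ is the quotient of $T(G,\{1\})$ by
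\[
uv=(1+\mu)\Gamma,\qquad 1+m=\tfrac1\Gamma vu,\qquad lv=\lambda v,\qquad ul=\lambda u.
\]
With $[g]=ugv$, the caps of these relations are the relations of Definition \ref{def:cord}. Lemma \ref{lem:corner} finishes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEY}
Yuri Berest, Alimjon Eshmatov, and Wai-Kit Yeung.
\newblock Perverse sheaves and knot contact homology.
\newblock 2016. arXiv:1610.02438.

\bibitem{Corn}
Christopher Cornwell.
\newblock Knot contact homology and representations of knot groups.
\newblock 2013. arXiv:1303.4943.

\bibitem{CW}
Shawn X. Cui and Zhenghan Wang.
\newblock Framed cord algebra invariant of knots in $S^1\times S^2$.
\newblock {\em J. Knot Theory Ramifications}, 24(14):1550067, 2015.
\newblock Numbering follows arXiv:1407.8400.

\bibitem{GMV}
Sergei Gelfand, Robert MacPherson, and Kari Vilonen.
\newblock Perverse sheaves and quivers.
\newblock {\em Duke Math. J.}, 83(3):621--643, 1996.

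\bibitem{Lin}
Xiao-Song Lin.
\newblock Markov theorems for links in 3-manifolds.
\newblock {\em Nankai Tracts in Mathematics}, 12:360, 2007.

\bibitem{NgI}
Lenhard Ng.
\newblock Knot and braid invariants from contact homology I.
\newblock {\em Geom. Topol.}, 9:247--297, 2005.

\bibitem{NgII}
Lenhard Ng.
\newblock Knot and braid invariants from contact homology II.
\newblock {\em Geom. Topol.}, 9:1603--1637, 2005.

\bibitem{NgF}
Lenhard Ng.
\newblock Framed knot contact homology.
\newblock {\em Duke Math. J.}, 141(2):365--406, 2008.

\bibitem{Wada}
Masaaki Wada.
\newblock Group invariants of links.
\newblock {\em Topology}, 31(2):399--406, 1992.

\end{thebibliography}

\end{document}
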